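\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Maximal closed subroot systems of real Kac--Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

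\begin{abstract}
Roy and Venkatesh classified the maximal closed subroot systems of real affine root systems. We determine exactly how far such a classification extends among all indecomposable generalized Cartan matrices. In finite type, affine type and rank two, every maximal closed subroot system is cut out by a sublattice of prime index, and there is an explicit list. In every other type a generic closed subroot system of infinite index is maximal, continuum many types occur, and both conjugacy and isomorphism of maximal closed subroot systems are universal countable Borel equivalence relations.
\end{abstract}

\maketitle

\section{Introduction}

Which subsets of a root system are stable under reflections and sums, and are maximal with this property? For finite root systems the answer is a theorem of A. Borel and J. de Siebenthal \cite{BdS}. The question makes sense for the set $\Phi$ of real roots of any Kac--Moody algebra. A subroot system $\Psi$ of $\Phi$ is called closed if it contains every element of $\Phi$ which is a sum of two elements of $\Psi$. K. Roy and R. Venkatesh \cite{RV} found all maximal closed subroot systems when $\Phi$ is affine, using ideas of M. J. Dyer and G. I. Lehrer \cite{DL} and completing the list of A. Felikson, A. Retakh and P. Tumarkin \cite{FRT}. The aim of this paper is to remove the hypothesis that $\Phi$ is affine. We allow any indecomposable generalized Cartan matrix $A$, symmetrizable or not.

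The theorem of \cite{RV} was extended to affine reflection systems by D. Kus and R. Venkatesh \cite{KV}, and I. Habib \cite{Ha} treated maximal subroot systems in the same setting. In all these works the invariant form is positive semidefinite. In indefinite type, the subroot systems are known in rank two \cite{CKMS}, and so are the hyperbolic subsystems of hyperbolic root systems \cite{T,FT}. For symmetrizable $A$, Habib, Kus and Venkatesh \cite{HKV} put closed subroot systems in bijection with $\pi$-systems of positive roots and with root generated subalgebras. They point out that the classification of such subsets is open in general.

Call $A$ \emph{tame} if it is of finite type, of affine type or of size two, and \emph{wild} otherwise. We prove that the maximal closed subroot systems can be classified if and only if $A$ is tame, see Theorem \ref{final}. In the tame case each of them is the set of real roots in a subgroup of prime index of the root lattice, and Theorem \ref{tame} lists them. This half is a uniform restatement, with a short proof, of results in \cite{RV} and \cite{CKMS}.

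The wild case, which includes $E_{10}$, is the new part, and the result is Theorem \ref{wild}. The closed subroot systems whose Weyl groups have infinite index form a Cantor space, in which the maximal ones are a dense $G_\delta$ subset. These maximal systems all have infinite rank, and a generic one spans the whole root lattice. In every non-empty open subset, their classification up to conjugacy and their classification by type are both universal countable Borel equivalence relations. This is the largest complexity that either problem could have. In particular there are $2^{\aleph_0}$ types, and no Borel assignment of real numbers to maximal closed subroot systems is a complete invariant of type. The remaining maximal closed subroot systems, those of finite index, form a countable set. We show that they are exactly the ones of finite rank, but we do not list them.

The dichotomy is modelled on the theorem of G. A. Margulis and G. A. Soifer \cite{MS} that a finitely generated linear group has a maximal subgroup of infinite index unless it is virtually solvable. From there we take the idea of forcing maximality by adding generators in ping-pong position; see \cite{GGS} for a survey, and \cite{AG} for spaces of infinite index subgroups. Their theorem does not imply ours, since a maximal subgroup need not be generated by reflections, and the roots of a reflection subgroup need not form a closed set. The main geometric step is Proposition \ref{key}, by which the chamber of a finitely generated reflection subgroup of infinite index contains a half-space. Its proof uses the limit roots of \cite{HLR,DHR}. Closedness is controlled by Proposition \ref{deep}, which needs no invariant form on the root lattice.

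Section \ref{prelim} fixes notation and Section \ref{char} relates closed subroot systems to $\pi$-systems. The tame case is in Section \ref{sectame}. Section \ref{seclimit} develops the geometry needed for the wild case, which is treated in Section \ref{secwild}. In Section \ref{secfinal} we combine the two cases and apply them to regular subalgebras.

\section{Preliminaries}\label{prelim}

\subsection{}\label{basic}
Let $A$ be an indecomposable generalized Cartan matrix of size $n$, and let $\lie g$ be its complex Kac--Moody algebra, with Cartan subalgebra $\lie h$. We write $\Delta$ for the set of roots, $\Phi$ for the set of real roots, $\Pi=\{\alpha_1,\dots,\alpha_n\}$ for the simple roots, $Q=\bz\Pi$ for the root lattice, $\hgt$ for the height, and $W$ for the Weyl group. For $\Gamma\subseteq\Phi$, let $W_\Gamma$ be the subgroup generated by the reflections $s_\gamma$, $\gamma\in\Gamma$. We put $s_i=s_{\alpha_i}$.

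The following facts from \cite[Chapters 3 and 5]{K} and \cite[Chapter 5]{MP} are used freely. The group $W$ permutes the positive imaginary roots. For $\alpha,\beta\in\Phi$ the integers $\pr\alpha\beta$ and $\pr\beta\alpha$ have the same sign, and $[\lie g_\alpha,\lie g_\beta]=\lie g_{\alpha+\beta}$ if $\alpha+\beta\in\Phi$. The set $S=\Delta\cup\{0\}$ satisfies
\begin{equation}\label{string}
\beta-k\alpha\in S\quad\text{for all $\beta\in S$, $\alpha\in\Phi$ and all integers $k$ between $0$ and $\pr\beta\alpha$.}
\end{equation}

\begin{defn}
A subset $\Psi\subseteq\Phi$ is a \emph{subroot system} if $s_\alpha\beta\in\Psi$ for all $\alpha,\beta\in\Psi$. We allow $\emptyset$ and $\Phi$. It is \emph{closed} if $(\Psi+\Psi)\cap\Phi\subseteq\Psi$, and \emph{maximal closed} if it is maximal among the closed subroot systems different from $\Phi$. Its \emph{index} is $[W:W_\Psi]$. A subset of $\Phi$ \emph{generates} $\Phi$ if it lies in no proper subroot system.

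As in \cite{RV}, two subroot systems $\Psi,\Psi'$ have the same \emph{type} if there is a linear isomorphism $\varphi:\mathbb R\Psi\to\mathbb R\Psi'$ with $\varphi\Psi=\Psi'$ and $\pr{\varphi\beta}{(\varphi\alpha)}=\pr\beta\alpha$ for all $\alpha,\beta\in\Psi$.
\end{defn}

\subsection{}
For $\alpha\in\Phi$ and $\Gamma\subseteq\Phi$ put
$$H(\alpha)=\{w\in W: w^{-1}\alpha<0\},\qquad D(\Gamma)=\{w\in W:w^{-1}\gamma>0\text{ for all }\gamma\in\Gamma\}.$$
The sets $H(\alpha)$ are the \emph{half-spaces}, and $H(-\alpha)=W\setminus H(\alpha)$. Distinct roots have distinct half-spaces, because $w\alpha_i$ is the only root whose half-space contains $ws_i$ but not $w$. An element of $W$ lies in $H(\alpha)$ for only finitely many positive $\alpha$.

Let $G=W\rtimes\mathrm{Aut}(A)\subseteq GL(Q)$, where $\mathrm{Aut}(A)$ is the group of diagram automorphisms. It preserves $\Delta$ and $\Phi$. It acts on the set $W$ by $(w\theta)\cdot v=w\theta v\theta^{-1}$, and $gH(\alpha)=H(g\alpha)$ for $g\in G$.

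\begin{lem}\label{sign}
If $H(\alpha)\cap H(\beta)=\emptyset$, then $\pr\alpha\beta<0$. Equivalently, $H(\alpha)\subseteq H(\gamma)$ implies $\pr\alpha\gamma>0$.
\end{lem}
\begin{proof}
We may assume $\beta\ne-\alpha$. Then some element of $W$ lies in neither half-space, so after a translation both roots are positive. Say $\hgt\alpha\ge\hgt\beta$. If $\pr\alpha\beta=0$, then $s_\alpha s_\beta$ lies in both half-spaces. If $\pr\alpha\beta>0$, then $s_\alpha$ does.
\end{proof}

\subsection{}
A \emph{base} is a set $\Sigma$ of positive real roots with $\pr\sigma\tau\le0$ for all distinct $\sigma,\tau\in\Sigma$. It may be infinite or linearly dependent. We need the theory of reflection subgroups of Deodhar and Dyer \cite{De,Dy}; see \cite[Chapter 5]{MP} for the Kac--Moody setting.

\begin{prop}\label{dyer}
The map $\Sigma\mapsto\Psi=W_\Sigma\Sigma$ is a bijection from bases to subroot systems. Moreover:
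\begin{enumerate}
\item $W_\Psi=W_\Sigma$ is a Coxeter group on the generators $s_\sigma$, $\sigma\in\Sigma$, and $s_\alpha\in W_\Psi$ if and only if $\alpha\in\Psi$;
\item the positive roots of $\Psi$ lie in $\bz_+\Sigma$;
\item $W$ is the disjoint union of the sets $vD(\Sigma)$, $v\in W_\Sigma$.
\end{enumerate}
\end{prop}

The \emph{rank} of $\Psi$ is $|\Sigma|$. It is finite exactly when $W_\Psi$ is finitely generated, so finite index implies finite rank. The index of $\Psi$ equals $|D(\Sigma)|$, and we also call it the index of $\Sigma$.

\subsection{}\label{borel}
We give the set of subsets of $\Phi$ the product topology of $\{0,1\}^\Phi$. Our reference for descriptive set theory is \cite{Ke}. An equivalence relation on a standard Borel space is \emph{countable Borel} if it is a Borel subset of the square and its classes are countable. A relation $\sim$ \emph{reduces} to $\approx$ if there is a Borel map $f$ with $x\sim y\iff f(x)\approx f(y)$. A relation is \emph{smooth} if it reduces to equality on $\mathbb R$. A countable Borel equivalence relation is \emph{universal} if every countable Borel equivalence relation reduces to it. A universal relation is not smooth. By \cite[Proposition 1.8]{DJK}, if $F$ is a free group of rank two, then the orbit relation of the action $(fx)(f')=x(f^{-1}f')$ on $\{0,1\}^F$ is universal.

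Both $W$-conjugacy and equality of type are countable Borel equivalence relations on subroot systems. Indeed, an isomorphism between two subroot systems is defined over $\mathbb Q$, so it extends to an element of the countable group $GL(\mathbb Q\otimes Q)$. The pairs which are identified by a given element form a closed set.

\section{Closed subroot systems and \texorpdfstring{$\pi$}{pi}-systems}\label{char}

\subsection{}
We begin with the usual descent on the height.

\begin{lem}\label{descent}
Let $\Sigma$ be a base.
\begin{enumerate}
\item If $\sigma\in\Sigma$, $\mu,\nu\in\bz_+\Sigma$ and $\mu+\nu\in\bz\sigma$, then $\mu,\nu\in\bz_+\sigma$.
\item Let $\Psi'\subseteq\Phi\cap(\pm\bz_+\Sigma)$ be $W_\Sigma$-stable. Then each positive $\eta\in\Psi'$ lies in $W_{\Sigma'}\Sigma'$, where $\Sigma'=\{\sigma\in\Sigma:\hgt\sigma\le\hgt\eta\}$.
\item If two bases have the same elements of height at most $N$, then their subroot systems have the same positive roots of height at most $N$.
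\end{enumerate}
\end{lem}
\begin{proof}
Suppose $k\sigma=\sum_{\tau\ne\sigma}c_\tau\tau$ with all $c_\tau\ge0$. Pairing with $\sigma^\vee$ gives $k\le0$, and then comparing heights gives $c_\tau=0$ for all $\tau$. This proves (1).

For (2) we may assume $\eta\notin\Sigma$. Since $\pr\eta\eta>0$, some $\sigma\in\Sigma$ occurring in $\eta$ has $\pr\sigma\eta>0$. Then $\sigma\in\Sigma'$ and $s_\sigma\eta=\eta-k\sigma$ with $k>0$. This root is positive, for otherwise (1) would give $\eta=\sigma$. Induction on the height proves (2). Statement (3) follows by taking $\Psi'=W_\Sigma\Sigma$.
\end{proof}

\subsection{}
A \emph{$\pi$-system} is a subset $\Sigma\subseteq\Phi$ with $\alpha-\beta\notin\Delta$ for all $\alpha,\beta\in\Sigma$. By \eqref{string}, a $\pi$-system of positive roots is a base. For symmetrizable $A$ the next statement is due to \cite{HKV}. We include a proof in the form that we need.

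\begin{prop}\label{pi}
A subroot system $\Psi$ is closed if and only if its base $\Sigma$ is a $\pi$-system.
\end{prop}
\begin{proof}
Let $\Psi$ be closed, and suppose that $\eta=\alpha-\beta$ is a positive root with $\alpha,\beta\in\Sigma$. Then $s_\alpha\eta=-\alpha-s_\alpha\beta$ is negative. So $\eta$ is real and hence lies in $\Psi$. Now $\alpha=\beta+\eta$ contradicts Lemma \ref{descent}(1).

Conversely, let $\Sigma$ be a $\pi$-system, and let $\lie s$ be the subalgebra generated by $\lie h$ and the spaces $\lie g_{\pm\sigma}$, $\sigma\in\Sigma$. Since $[\lie g_\sigma,\lie g_{-\tau}]=0$ for $\sigma\ne\tau$, we have $\lie s=\lie n^-\oplus\lie h\oplus\lie n^+$, with $\lie n^\pm$ generated by the $\lie g_{\pm\sigma}$. So the set $\Psi'$ of real roots of $\lie s$ lies in $\pm\bz_+\Sigma$. It is symmetric, $W_\Sigma$-stable and closed, and it contains $\Sigma$. Lemma \ref{descent}(2) gives $\Psi'=\Psi$.
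\end{proof}

\subsection{}
To compare types we use, for $\varphi\in GL(Q)$, the set
$$\Theta_\varphi=\{\alpha\in\Phi:\varphi\alpha\in\Phi\text{ and }\pr{\varphi\mu}{(\varphi\alpha)}=\pr\mu\alpha\text{ for all }\mu\in Q\}.$$

\begin{lem}\label{theta}
The set $\Theta_\varphi$ is a subroot system. If $\Theta_\varphi=\Theta_{\varphi^{-1}}=\Phi$, then $\varphi\in\pm G$.
\end{lem}
\begin{proof}
The second condition in the definition says that $\varphi s_\alpha\varphi^{-1}=s_{\varphi\alpha}$ on $Q$, and the first assertion follows.

Let $S$ be the smallest subset of $Q$ which contains $\Phi\cup\{0\}$ and satisfies \eqref{string}. It is symmetric and $W$-stable. We check by induction on the height that it contains every positive imaginary root $\beta$. If $\pr\beta{\alpha_i}>0$ for some $i$, we pass to $s_i\beta$. Otherwise we choose $i$ with $\beta-\alpha_i\in\Delta$. Then $\pr{\beta-\alpha_i}{\alpha_i}\le-2$, and \eqref{string} applies. Thus $S=\Delta\cup\{0\}$.

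If $\Theta_\varphi=\Theta_{\varphi^{-1}}=\Phi$, then $\varphi$ preserves $S$, so $\varphi\Pi$ is a root basis of $\Delta$. Every root basis is $W$-conjugate to $\pm\Pi$ by \cite[Proposition 5.9]{K}. Hence $\varphi\in\pm G$.
\end{proof}

\section{Tame case}\label{sectame}

In this section $A$ is tame. The classification is not new, but we need it in a form which can be compared with the wild case.

\subsection{}\label{tamenotation}
For affine $A$, let $\delta=\sum a_i\alpha_i$ be the primitive positive imaginary root. The gradient $\Gr(\Psi)$ is the image of $\Psi$ in $Q/\bz\delta$, and the \emph{lift} of a subset of $\Gr(\Phi)$ is its preimage in $\Phi$. For a prime $p$ put
$$\Phi(i,p)=\Big\{\textstyle\sum_jk_j\alpha_j\in\Phi:\ p\mid k_i\Big\}.$$

Now let $n=2$, $a=-\pr{\alpha_2}{\alpha_1}$, $b=-\pr{\alpha_1}{\alpha_2}$ and $ab\ge4$. Put $c_j=a$ for odd $j$ and $c_j=b$ for even $j$. Define $\gamma_j$, $j\in\bz$, by $\gamma_0=-\alpha_2$, $\gamma_1=\alpha_1$ and $\gamma_{j-1}+\gamma_{j+1}=c_j\gamma_j$. The vectors $\pm\gamma_j$ list $\Phi$ without repetition, and $s_{\gamma_j}\gamma_i=-\gamma_{2j-i}$. So the non-empty subroot systems are
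$$\Phi_{k,d}=\{\pm\gamma_j:j\in k+d\bz\},\qquad k\in\bz,\ d\in\bz_+.$$

\begin{prop}\label{span}
If $\Psi$ is a closed subroot system with $\bz\Psi=Q$, then $\Psi=\Phi$.
\end{prop}
\begin{proof}
In finite type this is classical \cite[Chapter VI, \S1.7]{Bou}.

\emph{Case (1): $n=2$ and $ab\ge4$.} The lattice $\bz\Phi_{k,d}$ is spanned by $\gamma_k$ and $\gamma_{k+d}$, while $\gamma_k,\gamma_{k+1}$ is a basis of $Q$. Let $u_d$ be the coefficient of $\gamma_{k+1}$ in $\gamma_{k+d}$. Then $u_0=0$, $u_1=1$, $u_2=c_{k+1}$, $u_3=ab-1$ and $u_{d+2}=(ab-2)u_d-u_{d-2}$. Hence $u_{d+2}>u_d$ for all $d\ge0$. So the only proper subroot system which can span $Q$ is $\Phi_{k,2}$ with $c_{k+1}=1$. It is not closed, as $\gamma_k+\gamma_{k+2}=\gamma_{k+1}$.

\emph{Case (2): $A$ is affine.} Call the real roots of minimal length short. In an irreducible finite or affine root system, the short roots are the elements of least positive norm in the root lattice, and every other real root is a sum of two short roots; see \cite[\S5.10 and \S6.3]{K}.

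Since $W$ is virtually abelian, $\Psi$ has finite rank. The Cartan matrix of each irreducible component $\Psi_j$ of $\Psi$ is of finite or affine type. The base of $\Psi_j$ is linearly independent, since a relation would have coefficients of one sign. So the facts above apply to $\Psi_j$ and $Q_j=\bz\Psi_j$. If there is only one component, then $\Psi$ contains all short roots of $\Phi$, and so $\Psi=\Phi$.

Suppose there are several components. The lattice $Q/\bz\delta$ is the orthogonal direct sum of the images of the $Q_j$. Its minimal vectors span it, and each of them lies in one summand. Hence the short roots of every $\Psi_j$ are short in $\Phi$, and the short roots of $\Gr(\Phi)$ form a reducible system. So $\Gr(\Phi)$ is of type $B_l$ or $BC_l$. Let $\alpha\in\Psi_j$ and $\beta\in\Psi_k$ be short, with $j\ne k$. Then $\alpha+\beta\notin\Psi$, so $\alpha+\beta\notin\Phi$, although its image lies in $\Gr(\Phi)$. This forces $\Phi$ to be of type $D_{l+1}^{(2)}$, with $\alpha+\beta+r\delta\in\Phi$ for all odd $r$. If $r\delta\in Q_j$, then $\alpha+r\delta$ is also a short root of $\Psi_j$, so $r$ is even. This holds for every $j$. Thus $\delta\notin\sum Q_j=Q$, a contradiction.
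\end{proof}

\subsection{}
The lists now follow quickly. Statement (1) below is the theorem of \cite{RV}, and (2) can also be read off from \cite{CKMS}.

\begin{thm}\label{tame}
Let $A$ be tame. Every maximal closed subroot system equals $\Phi\cap L$ for a subgroup $L\subseteq Q$ of prime index. If $\Phi$ is infinite, then the maximal closed subroot systems are precisely the following.
\begin{enumerate}
\item For affine $A$ with $n\ge3$: the $W$-conjugates of $\Phi(i,p)$ with $p$ prime and $a_i=1$, and the lifts of the maximal closed subroot systems of $\Gr(\Phi)$. In twisted types the lifts which consist of long roots are omitted.
\item For $n=2$: the systems $\Phi_{k,p}$ with $p$ an odd prime, $\Phi_{k,2}$ with $c_{k+1}>1$, and $\Phi_{k,4}$ with $c_{k+1}=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Psi$ be maximal closed. By Proposition \ref{span}, $\bz\Psi$ lies in a subgroup $L$ of prime index, and then $\Psi=\Phi\cap L$.

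We prove (1). The span of $\Phi(i,p)$ contains $\alpha_j$ for $j\ne i$. When $a_i=1$ it also contains $p\delta$, since the short roots are stable under adding $\delta$. So it has index $p$, and $\Phi(i,p)$ is maximal closed by Proposition \ref{span}. Next let $R$ be maximal closed in $\Gr(\Phi)$. If $A$ is twisted and $R$ consists of long roots, then $\Gr(\Phi)$ is reduced, and the lift of $R$ lies properly in $\Phi(0,m)$, where $m$ is the order of the twist and $0$ is the usual affine node. Otherwise $\delta$ lies in the span of the lift. Then any strictly larger closed subroot system spans $Q$, so the lift is maximal closed.

Conversely, let $\Psi$ be maximal closed. If $\bz\Psi+\bz\delta\ne Q$, then $\Gr(\Psi)$ lies in some $R$ as above, and $\Psi$ is its lift. Otherwise $Q/\bz\Psi$ is a non-zero group generated by $\delta$. As $\delta$ is primitive, there are a prime $p$ and a homomorphism $\lambda:Q\to\bz$ with $\lambda(\delta)=1$ and $\lambda(\Psi)\subseteq p\bz$. By \cite[Proposition 5.8]{K} we can conjugate so that all $\lambda(\alpha_j)\ge0$. Since $\sum a_j\lambda(\alpha_j)=1$, the map $\lambda$ is the coefficient of some $\alpha_i$ with $a_i=1$. Hence $\Psi=\Phi(i,p)$.

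For (2), let $\mathcal P$ be the set of proper subroot systems other than $\Phi_{k,2}$ with $c_{k+1}=1$. By Case (1) above, $\mathcal P$ contains all proper closed subroot systems, and each $\Psi\in\mathcal P$ lies in the proper closed subroot system $\Phi\cap\bz\Psi$. So we need the maximal elements of $\mathcal P$, which are those listed.
\end{proof}

\section{Limit roots and half-spaces}\label{seclimit}

In this section and the next, $A$ is wild.

\subsection{}
Let $V$ be the geometric representation of the Coxeter group $W$. It has a basis $e_1,\dots,e_n$ and an invariant form $B(e_i,e_j)=-\cos(\pi/m_{ij})$, where $m_{ij}$ is the order of $s_is_j$. The rule $\alpha=w\alpha_i\mapsto\dot\alpha=we_i$ is a $W$-equivariant, sign preserving bijection from $\Phi$ to the roots in $V$, since both sets parametrize the half-spaces. Let $V_0$ be the radical of $B$ and $\overline V=V/V_0$. We use three known facts.
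\begin{enumerate}
\item[(V1)] The group $W$ acts faithfully on $V$, trivially on $V_0$ and irreducibly on $\overline V$ \cite[Chapter V, \S4]{Bou}.
\item[(V2)] A bounded subset of $V$ contains only finitely many roots \cite[\S2]{HLR}.
\item[(V3)] If $B(\dot\alpha,\dot\beta)\ge1$, then one of $H(\alpha)$, $H(\beta)$ contains the other \cite[\S2]{BH}.
\end{enumerate}
In \cite{BH} the roots in (V3) are positive. The other cases follow by taking complements, or by applying $s_\beta$ if $\alpha>0>\beta$.

The form $B$ is not positive semidefinite. Otherwise, as $n\ge3$, the Coxeter graph would be a tree with finite labels or a simply laced cycle. Then $A$ would be diagonally similar to the matrix of $2B$, hence of finite or affine type. By \cite[Theorem 4.3 and Lemma 4.5]{K}, it follows that $V_0$ contains no non-zero vector with non-negative coordinates. Also $\dim\overline V\ge3$. Indeed, if some $m_{ij}$ with $i\ne j$ is finite, then $V$ contains a positive definite plane as well as a vector of negative norm. If not, then $e_1,e_2,e_3$ have Gram determinant $-4$.

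The next lemma is known, see \cite{dlH}. We give a short proof.

\begin{lem}\label{strong}
Every subgroup of finite index in $W$ acts irreducibly on $\overline V$.
\end{lem}
\begin{proof}
We may assume that the subgroup $W'$ is normal. By (V2), the directions of the positive roots accumulate at a non-zero vector with non-negative coordinates, which is not in $V_0$. So $|B(\dot\rho,e_i)|>1$ for some $\rho\in\Phi$ and some $i$. The plane spanned by $\dot\rho$ and $e_i$ has signature $(1,1)$. Hence a power of $s_\rho s_i$ lies in $W'$ and has a simple real eigenvalue with an isotropic eigenvector.

By Clifford's theorem, $\overline V$ is the direct sum of its $W'$-isotypic components $U_1,\dots,U_r$, and $W$ permutes them transitively. The component containing that eigenvector is irreducible, so all of them are. Suppose $r>1$. Some reflection $s$ moves $U_1$. Then $s-1$ is injective on $U_1$ and has rank one. So the $U_i$ are lines, and they are isotropic. As $W'$ acts on them by distinct characters, each $U_i$ is non-orthogonal to exactly one $U_{i'}$, and $i'\ne i$. A reflection permutes the lines either trivially or by a transposition. That transposition commutes with $i\mapsto i'$, so it is of the form $(i\ i')$. Transitivity gives $r=2$, contrary to $\dim\overline V\ge3$.
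\end{proof}

\subsection{}
For positive roots $\rho_k$ and $z\in V\setminus\{0\}$, write $\rho_k\to z$ if $t_k\dot\rho_k$ converges to $z$ for some positive numbers $t_k$ tending to $0$. Let $E$ be the set of all such $z$. This is the cone over the set of limit roots of \cite{HLR}. It is $W$-stable and consists of vectors with non-negative coordinates, so $E\cap V_0=\emptyset$. By (V2), every sequence of distinct positive roots has a subsequence tending to an element of $E$. If $\rho_k\to z$, then
\begin{equation}\label{contract}
\lim_k\ t_k^2\,s_{\rho_k}u=-2B(u,z)\,z\qquad\text{for all }u\in V.
\end{equation}
For $u\in E$ the left side has non-negative coordinates. Therefore
\begin{equation}\label{negative}
B(u,z)\le0\qquad\text{for all }u,z\in E.
\end{equation}
The next lemma is close to the results of \cite{DHR} on the action of $W$ on limit roots.

\begin{lem}\label{generic}
A non-empty open subset $O$ of $E$ is not covered by finitely many hyperplanes $y^\perp$ with $y\in V\setminus V_0$.
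\end{lem}
\begin{proof}
There is a smallest finite union of subspaces of $\overline V$ which contains the image of $E$. Its maximal subspaces are non-zero and are permuted by $W$. By Lemma \ref{strong} it equals $\overline V$. This settles the case $O=E$.

In general, let $\rho_k\to z\in O$. By the first case there is a finite set $C\subseteq E\setminus z^\perp$ which spans $\overline V$. By \eqref{negative} we can rescale so that $B(u,z)=-\frac12$ for all $u\in C$. By \eqref{contract}, $t_k^2s_{\rho_k}C\subseteq O$ for large $k$, so $O$ spans $\overline V$. Thus $O\setminus y^\perp$ is again non-empty and open, and we can remove the hyperplanes one at a time.
\end{proof}

For a finite set $\Gamma\subseteq\Phi$, define the open subset
$$U(\Gamma)=\{z\in E:B(z,\dot\gamma)<0\text{ for all }\gamma\in\Gamma\}$$
of $E$. It is non-empty if $\Gamma=\{\gamma\}$: choose $z\in E\setminus\dot\gamma^\perp$ and replace it by $s_\gamma z$ if necessary.

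\begin{lem}\label{inside}
If $\rho_k\to z\in U(\Gamma)$ and $K\subseteq W$ is finite, then $H(\rho_k)\subseteq D(\Gamma)\setminus K$ for large $k$. In particular, every half-space contains a half-space disjoint from $K$, and half-spaces are infinite.
\end{lem}
\begin{proof}
A given element of $W$ lies in $H(\rho_k)$ for only finitely many $k$. So for large $k$ the set $H(\rho_k)$ misses $K$ and contains none of the $H(-\gamma)$, $\gamma\in\Gamma$. Also $B(\dot\rho_k,-\dot\gamma)\ge1$ for large $k$. By (V3), $H(\rho_k)\subseteq H(-\gamma)$.
\end{proof}

\begin{lem}\label{sequence}
Let $\Gamma\subseteq\Phi$ be finite and let $v_1,v_2,\ldots\in D(\Gamma)$. After passing to a subsequence, $\Gamma=\Gamma_0\sqcup\Gamma_1$, where $v_k^{-1}\gamma$ is constant for $\gamma\in\Gamma_0$ and tends to some $z_\gamma\in E$ for $\gamma\in\Gamma_1$. If $U(\Gamma_0)\ne\emptyset$, then there is a non-empty open $O\subseteq E$ such that each $u\in O$ satisfies $v_ku\in U(\Gamma)$ for all large $k$.
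\end{lem}
\begin{proof}
The first statement holds because the roots $v_k^{-1}\gamma$ are positive. Let $O$ be obtained from $v_1^{-1}U(\Gamma_0)$ by removing the hyperplanes $z_\gamma^\perp$. It is non-empty by Lemma \ref{generic}. Let $u\in O$. For $\gamma\in\Gamma_0$ we have $B(v_ku,\dot\gamma)=B(v_1u,\dot\gamma)<0$. For $\gamma\in\Gamma_1$ we have $B(u,z_\gamma)<0$ by \eqref{negative}, so $B(v_ku,\dot\gamma)=B(u,v_k^{-1}\dot\gamma)<0$ for large $k$.
\end{proof}

\subsection{}
We come to the main geometric step.

\begin{prop}\label{key}
Let $\Sigma$ be a finite base of infinite index. Then $U(\Sigma)\ne\emptyset$, and hence $D(\Sigma)$ contains a half-space.
\end{prop}
\begin{proof}
We use induction on $|\Sigma|$, starting from $U(\emptyset)=E$. Let $\Sigma\ne\emptyset$.

Suppose that the set $\{v^{-1}\sigma:v\in D(\Sigma),\ \sigma\in\Sigma\}$ is finite. Let $Z$ be the pointwise stabilizer of $\Sigma$ in $W$, which commutes with $W_\Sigma$. Then $D(\Sigma)$ lies in finitely many cosets $Zv$. By Proposition \ref{dyer}(3), $W_\Sigma Z$ has finite index in $W$. This group preserves the span of the vectors $\dot\sigma$, so these vectors span $\overline V$ by Lemma \ref{strong}. Now (V1) gives $Z=1$. Then $W_\Sigma$ has finite index, a contradiction.

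So there are $\sigma\in\Sigma$ and $v_k\in D(\Sigma)$ such that the roots $v_k^{-1}\sigma$ are distinct. Apply Lemma \ref{sequence} with $\Gamma=\Sigma$. The set $\Gamma_0$ does not contain $\sigma$, so it is a smaller base of infinite index, and $U(\Gamma_0)\ne\emptyset$ by induction. Hence $U(\Sigma)\ne\emptyset$. The last assertion is Lemma \ref{inside}.
\end{proof}

\begin{prop}\label{tiles}
Suppose that $W$ is covered by a family of sets $wD(\Sigma)$, where $w\in W$ and $\Sigma$ belongs to a fixed finite collection of finite bases of infinite index. Then every half-space $H(\rho)$ contains a half-space which lies in one member of the family.
\end{prop}
\begin{proof}
Choose $\rho_k\to z$ with $B(z,\dot\rho)>0$. After passing to a subsequence, $s_{\rho_k}=w_kv_k$, where $v_k\in D(\Sigma)$ for a single $\Sigma$ and $w_kD(\Sigma)$ belongs to the family. By Proposition \ref{key}, Lemma \ref{sequence} applies and gives an open set $O$. By Lemma \ref{generic} and \eqref{negative}, there is $u\in O$ with $B(u,z)<0$. For large $k$ the vector $s_{\rho_k}u$ lies in $U(w_k\Sigma)$, and $B(s_{\rho_k}u,\dot\rho)>0$ by \eqref{contract}. So $U(w_k\Sigma\cup\{-\rho\})\ne\emptyset$. By Lemma \ref{inside}, $w_kD(\Sigma)\cap H(\rho)$ contains a half-space.
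\end{proof}

\subsection{}
A \emph{splitting} in a half-space $H$ is a pair $(X,X')$ of finite $\pi$-systems such that $X\cup X'$ generates $\Phi$ and $H(\beta)\subseteq H$ for all $\beta\in X\cup X'$.

\begin{lem}\label{halfspaces}
Let $H$ and $H_1$ be half-spaces.
\begin{enumerate}
\item There is a splitting in $H$.
\item If $H\not\subseteq H_1$, then $H\setminus H_1$ contains a half-space.
\item There are disjoint half-spaces $H'\subseteq H$ and $H_1'\subseteq H_1$.
\item If $g\in G$ and $g\ne1$, then there is a half-space $H'\subseteq H$ with $gH'\cap H'=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $H=H(\rho)$. By Lemma \ref{generic} we can choose $\rho_k\to z$ with $B(z,\dot\rho)>0$ and $B(z,e_i)\ne0$ for all $i$. Let $\varepsilon_i$ be the sign of $-B(z,e_i)$ and put $\beta_{k,i}=\varepsilon_is_{\rho_k}\alpha_i$. By \eqref{contract}, these roots are positive for large $k$, and $\beta_{k,i}\to z$. By Lemma \ref{inside} there is $k$ with $H(\beta_{k,i})\subseteq H$ for all $i$. Take $X=\{\beta_{k,i}:\varepsilon_i=1\}$ and $X'=\{\beta_{k,i}:\varepsilon_i=-1\}$. This is a splitting because $X\cup(-X')=s_{\rho_k}\Pi$.

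(2) Let $\Sigma$ be the base of the smallest subroot system containing the roots of $H$ and $H_1$. It is finite. The group $W_\Sigma$ preserves a subspace of $\overline V$ of dimension one or two, so it has infinite index by Lemma \ref{strong}. The set $H\setminus H_1$ is a non-empty union of translates of $D(\Sigma)$, and Proposition \ref{key} applies.

(3) By Lemma \ref{inside}, choose $H_1'\subseteq H_1$ missing some element of $H$. Then apply (2).

(4) By (1), the roots $\beta$ with $H(\beta)\subseteq H$ span $Q$. So one of them has $g\beta\ne\beta$, and $H_2=H(\beta)$ satisfies $gH_2\ne H_2$. At least one of $H_2\setminus gH_2$ and $H_2\setminus g^{-1}H_2$ is non-empty. Each of these sets is disjoint from its image under $g$, and we apply (2).
\end{proof}

\subsection{}
Roots with disjoint half-spaces can have a root as their difference, as in $\Phi_{k,2}$ with $c_{k+1}=1$. We now show how to exclude this. For half-spaces $H'\subsetneq H$, write $H'\ll H$ if
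$$\alpha-\beta\notin\Delta\quad\text{whenever }H(\alpha)\subseteq H'\text{ and }H(\beta)\cap H=\emptyset.$$
This relation is $G$-invariant.

\begin{prop}\label{deep}
For every half-space $H$ there is a half-space $H'\ll H$.
\end{prop}
\begin{proof}
For half-spaces $H_1,H_2$, write $H_1\Subset H_2$ if there is a root $\tau$, called a witness, with $H_1\subseteq H(\tau)\subseteq H_2$ and $s_\tau H_1\subseteq H_2$. This implies $H_1\ne H_2$, and it remains true if $H_1$ is shrunk or $H_2$ is enlarged. If $H(\alpha)\Subset H(\gamma)$ with witness $\tau$, then Lemma \ref{sign}, applied to the pairs $(s_\tau\alpha,\gamma)$, $(\alpha,\tau)$ and $(\tau,\gamma)$, gives
\begin{equation}\label{witness}
\pr\alpha\gamma>\pr\alpha\tau\pr\tau\gamma\ge1,\qquad \pr\gamma\alpha>\pr\gamma\tau\pr\tau\alpha\ge1.
\end{equation}
Any $\tau$ with $H(\tau)\subsetneq H_2$ is a witness for some $H_1\Subset H_2$: take for $s_\tau H_1$ a half-space in $H_2\setminus H(\tau)$. Such $\tau$ exist by Lemma \ref{inside}.

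We can therefore choose, in this order, a root $\tau$ with $H(\tau)\Subset H$, a half-space $H_1\Subset H$ with witness $\tau$, and a half-space $H'\Subset H_1$. Let $H(\alpha)\subseteq H'$ and $H(\beta)\cap H=\emptyset$, and put $\gamma=-\beta$. Then $H(\alpha)\Subset H(\tau)\Subset H(\gamma)$, so $\pr\alpha\tau\ge2$ and $\pr\gamma\tau\ge2$ by \eqref{witness}. Also $\tau$ is a witness for $H(\alpha)\Subset H(\gamma)$, so
\begin{equation}\label{twice}
\pr\alpha\gamma>2\pr\tau\gamma>0,\qquad\pr\gamma\alpha>2\pr\tau\alpha>0.
\end{equation}

Suppose that $\eta=\alpha+\gamma$ is a root. Then $w^{-1}\eta$ is negative for $w\in H(\alpha)$ and positive for $w\in H(\beta)$, so $\eta$ is real. Since $\pr\eta\alpha$ and $\pr\eta\gamma$ are positive, so are $\pr\alpha\eta$ and $\pr\gamma\eta$. Their sum is $2$, so both equal $1$, and $s_\eta\alpha=-\gamma$. Applying $s_\eta$ to $\alpha^\vee$ and to $\gamma^\vee$ gives
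$$\alpha^\vee+\gamma^\vee=(2+\pr\gamma\alpha)\,\eta^\vee=(2+\pr\alpha\gamma)\,\eta^\vee.$$
Thus $\pr\gamma\alpha$ and $\pr\alpha\gamma$ have a common value $c$, and $c+2$ divides $\pr\tau\alpha+\pr\tau\gamma$. But this sum lies strictly between $0$ and $c$ by \eqref{twice}. This contradiction completes the proof.
\end{proof}

\section{Wild case}\label{secwild}

In Sections \ref{setup}--\ref{familysec} we fix a positive integer $N$ and a finite $\pi$-system $\Sigma^*$ of positive roots which has infinite index. It may be empty. We build a family of maximal closed subroot systems whose bases extend $\Sigma^*$ by roots of height greater than $N$.

\subsection{}\label{setup}
Let $K$ be the finite set consisting of $1$ and the reflections $s_\alpha$ with $0<\hgt\alpha\le N$. A root whose half-space misses $K$ is positive and has height greater than $N$. By Lemma \ref{inside} and Propositions \ref{key} and \ref{deep}, we can choose half-spaces
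$$H_0'\ll H_0\subseteq D(\Sigma^*)\setminus K.$$
By Lemma \ref{halfspaces}(3) there are pairwise disjoint half-spaces $H(\rho_0),H(\rho_1),H(\rho_2)$ in $H_0'$. The set $R=\{\rho_0,\rho_1,\rho_2\}$ is a base by Lemma \ref{sign}. Since $s_{\rho_i}$ maps the complement of $H(\rho_i)$ onto $H(\rho_i)$, the ping-pong lemma shows that $W_R$ is a free product of three groups of order two. Its subgroup $F$ of words of even length is free of rank two. Put
$$T=\{\rho_1,\rho_2,s_{\rho_0}\rho_1,s_{\rho_0}\rho_2\},\qquad P=D(T)=D(R)\sqcup s_{\rho_0}D(R).$$
The half-spaces of the roots in $T$ are pairwise disjoint. By Proposition \ref{dyer}(3), $W$ is the disjoint union of the sets $fP$, $f\in F$. We have $W\setminus P\subseteq H_0'$, and so $K\subseteq P$.

\begin{defn}
A finite $\pi$-system $\Sigma\supseteq\Sigma^*$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $H(\sigma)\subseteq P$ for $\sigma\in\Sigma$, and $H(\sigma)\cap K=\emptyset$ for $\sigma\in\Sigma\setminus\Sigma^*$;
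\item[(A2)] $\sigma-\beta\notin\Delta$ whenever $\sigma\in\Sigma$ and $H(\beta)\cap P=\emptyset$;
\item[(A3)] the set $P(\Sigma)=P\cap D(\Sigma)$ is infinite.
\end{enumerate}
\end{defn}

The set $\Sigma^*$ is admissible. Indeed, the half-spaces of its roots miss $H_0$, which gives (A1) and (A2), and $P(\Sigma^*)$ contains the infinite set $H_0\setminus H_0'$. If $\Sigma$ is admissible, then $\Sigma\cup T$ is a base by Lemma \ref{sign}, and $P(\Sigma)=D(\Sigma\cup T)$. By Proposition \ref{key} and Lemma \ref{inside}, $P(\Sigma)\setminus K$ contains a half-space.

\begin{lem}\label{insert}
Let $\Sigma$ be admissible and let $H'\ll H\subseteq P(\Sigma)\setminus K$. Let $X$ be a finite $\pi$-system with $H(\beta)\subseteq H'$ for all $\beta\in X$. Then $\Sigma\cup X$ is admissible, and $P(\Sigma\cup X)\supseteq P(\Sigma)\setminus H'$.
\end{lem}
\begin{proof}
The inclusion and (A1) are clear. The half-spaces of the roots in $\Sigma$ miss $H$, and so does every half-space which misses $P$. So $H'\ll H$ shows that $\Sigma\cup X$ is a $\pi$-system satisfying (A2). Finally, $H\setminus H'$ is infinite by Lemma \ref{halfspaces}(2).
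\end{proof}

\subsection{}
Let $\Omega=\{0,1\}^F$. For admissible $\Sigma^0,\Sigma^1$ and $x\in\Omega$ define
\begin{equation}\label{family}
\Sigma_x=\bigcup_{f\in F}f\Sigma^{x(f)},\qquad W_x=W_{\Sigma_x},\qquad\Psi_x=W_x\Sigma_x.
\end{equation}
The roots in $f\Sigma^{x(f)}$ have their half-spaces in $fP$. So the union is disjoint, and $\Sigma_x$ is a $\pi$-system by (A2). The half-spaces of the roots in $\Sigma_x\setminus\Sigma^*$ miss $K$, so these roots are positive and have height greater than $N$. By Proposition \ref{pi}, $\Psi_x$ is a closed subroot system with base $\Sigma_x$. We have $f\Psi_x=\Psi_{fx}$ for $f\in F$. Since $D(\Sigma_x)\cap fP=fP(\Sigma^{x(f)})$, Proposition \ref{dyer}(3) gives
\begin{equation}\label{tiling}
W=\bigcup_{v\in W_x,\ f\in F}vf\,P(\Sigma^{x(f)}).
\end{equation}

\begin{prop}\label{step}
Let $i\in\{0,1\}$, let $\Theta$ be a proper subroot system and let $\varphi\in G$. For each of the following conditions, any admissible $\Sigma^0,\Sigma^1$ can be enlarged to admissible sets which satisfy it.
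\begin{enumerate}
\item $\Sigma^i\not\subseteq\Theta$.
\item For every $y\in\Omega$, either $\varphi\in W_yF$, or $\varphi\Sigma^i\cup\Psi_y$ generates $\Phi$.
\end{enumerate}
Both conditions remain true under any further enlargement.
\end{prop}
\begin{proof}
The last assertion is clear. For (1), choose $H'\ll H\subseteq P(\Sigma^i)\setminus K$ and a splitting $(X,X')$ in $H'$. One of $X,X'$ is not contained in $\Theta$. Add it to $\Sigma^i$, using Lemma \ref{insert}.

For (2), let $Y=\{y\in\Omega:\varphi\notin W_yF\}$. For fixed $v\in W$ the condition $v\in W_y$ is open in $y$, so $Y$ is compact. Let $y\in Y$. The set $\varphi P(\Sigma^i)$ contains a half-space. By \eqref{tiling} and Proposition \ref{tiles}, there are $v\in W_y$ and $f\in F$ such that $\varphi P(\Sigma^i)\cap vfP(\Sigma^j)$ contains a half-space, where $j=y(f)$. Put $g=f^{-1}v^{-1}\varphi$. Then $g\ne1$ since $y\in Y$, and there is a half-space $H$ with
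$$H\subseteq P(\Sigma^i),\qquad gH\subseteq P(\Sigma^j).$$
The conditions $v\in W_{y'}$ and $y'(f)=j$ define an open neighbourhood of $y$. Cover $Y$ by finitely many such neighbourhoods $Y_1,\dots,Y_m$, and let $(v_r,f_r,j_r,g_r,H_r)$ be the data belonging to $Y_r$.

By Lemma \ref{inside} and repeated use of Lemma \ref{halfspaces}(3),(4), we can shrink the $H_r$ so that the $2m$ half-spaces $H_r$ and $g_rH_r$ are pairwise disjoint and miss $K$. Choose $H_r'\ll H_r$ and a splitting $(X_r,X_r')$ in $H_r'$. For each $r$, add $X_r$ to $\Sigma^i$ and add $g_rX_r'$ to $\Sigma^{j_r}$. Because of the disjointness, Lemma \ref{insert} applies to these $2m$ additions one after another. So the enlarged sets are admissible.

Now use \eqref{family} with the enlarged sets. If $y\notin Y$, then still $\varphi\in W_yF$. If $y\in Y_r$, then still $v_r\in W_y$, and $f_rg_rX_r'\subseteq\Sigma_y$. Hence $\Psi_y$ contains $v_rf_rg_rX_r'=\varphi X_r'$. Since $\varphi\Sigma^i$ contains $\varphi X_r$, the union $\varphi\Sigma^i\cup\Psi_y$ generates $\Phi$.
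\end{proof}

\subsection{}\label{familysec}
We now impose countably many of these conditions.

\begin{prop}\label{construction}
There is a continuous $F$-equivariant injection $x\mapsto\Psi_x$ from $\Omega$ to the set of closed subroot systems with the following properties.
\begin{enumerate}
\item The base of $\Psi_x$ is infinite and contains $\Sigma^*$. Its other elements have height greater than $N$.
\item $\Psi_x$ is maximal among all proper subroot systems, and $\bz\Psi_x=Q$.
\item If $x$ has trivial stabilizer in $F$, then $W_{\Psi_x}$ is a maximal subgroup of $W$.
\item $\Psi_x$ and $\Psi_y$ have the same type if and only if $y\in Fx$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $H'\ll H\subseteq P(\Sigma^*)\setminus K$ and a splitting $(X,X')$ in $H'$. Start with the admissible sets $\Sigma^0=\Sigma^*\cup X$ and $\Sigma^1=\Sigma^*\cup X'$, whose union generates $\Phi$. Let $\mathcal F$ be the countable set of proper subroot systems of the form $\Phi\cap L$, with $L$ a subgroup of $Q$, or $\Theta_\varphi$, with $\varphi\in GL(Q)$. Enumerate the conditions of Proposition \ref{step} for $i\in\{0,1\}$, $\Theta\in\mathcal F$ and $\varphi\in G$, and meet them in turn. From now on $\Sigma^0,\Sigma^1$ denote the unions of the two resulting chains, and $\Sigma_x,W_x,\Psi_x$ are given by \eqref{family}. All the conditions hold for these unions.

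The set $\Sigma_x$ is an increasing union of $\pi$-systems of positive roots. So $\Psi_x$ is closed and has base $\Sigma_x$. Each $\Sigma^i$ spans $Q$, since it lies in no member of $\mathcal F$. Hence $\bz\Psi_x=Q$ and $\Sigma_x$ is infinite. This proves (1), and it shows that $\Psi_x\ne\Phi$.

Whether a given root $\sigma$ lies in $\Sigma_x$ depends on at most one coordinate of $x$, namely the one with $H(\sigma)\subseteq fP$. By Lemma \ref{descent}(3), the map $x\mapsto\Psi_x$ is continuous. If $x(f)\ne y(f)$, then $\Psi_x\cup\Psi_y$ contains $f(\Sigma^0\cup\Sigma^1)$ and so generates $\Phi$. In particular the map is injective. The remaining statements follow from this claim:
\begin{equation}\label{claim}
\begin{gathered}
\text{if $\varphi\in G$ and $\varphi\Psi_x\cup\Psi_y$ does not generate $\Phi$,}\\
\text{then $\varphi=vf$ with $v\in W_y$, $f\in F$ and $fx=y$.}
\end{gathered}
\end{equation}
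To prove it, note that $\Sigma^{x(1)}\subseteq\Psi_x$. So Proposition \ref{step}(2) gives $\varphi=vf$ with $v\in W_y$ and $f\in F$. Then $\Psi_{fx}\cup\Psi_y=v^{-1}(\varphi\Psi_x\cup\Psi_y)$ does not generate $\Phi$, and hence $fx=y$.

Suppose that $\beta\in\Phi$ and that $\Psi_x\cup\{\beta\}$ does not generate $\Phi$. Then neither does $s_\beta\Psi_x\cup\Psi_x$. By \eqref{claim}, $s_\beta=vf$ with $v\in W_x$ and $fx=x$. The element $f$ preserves $\Sigma_x$, so it normalizes $W_x$ and preserves $D(\Sigma_x)$. From $s_\beta^2=1$ we get $f^2\in W_x$, and then $f^2=1$ by Proposition \ref{dyer}(3). As $F$ is free, $f=1$. So $s_\beta\in W_x$, that is, $\beta\in\Psi_x$. This proves (2).

If $x$ has trivial stabilizer and $w\in W\setminus W_x$, then $w\Psi_x\cup\Psi_x$ generates $\Phi$ by \eqref{claim}. So $w$ and $W_x$ generate $W$, which proves (3).

Finally, let $\varphi$ be an isomorphism from $\Psi_x$ to $\Psi_y$. Both systems span $Q$. So $\varphi\in GL(Q)$, $\Psi_x\subseteq\Theta_\varphi$ and $\Psi_y\subseteq\Theta_{\varphi^{-1}}$. Neither system lies in a member of $\mathcal F$, so $\Theta_\varphi=\Theta_{\varphi^{-1}}=\Phi$. By Lemma \ref{theta} we may assume $\varphi\in G$, after changing its sign if necessary. Now \eqref{claim} gives $y\in Fx$. The converse in (4) follows from equivariance.
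\end{proof}

\subsection{}
Let $\cC$ be the space of closed subroot systems of infinite index, and let $\cM\subseteq\cC$ consist of those which are maximal closed in $\Phi$. The following is our main theorem.

\begin{thm}\label{wild}
Let $A$ be an indecomposable generalized Cartan matrix of indefinite type and size at least three.
\begin{enumerate}
\item The space $\cC$ is a Cantor space. The set $\cM$ is a dense $G_\delta$ subset of $\cC$, and it is homeomorphic to $\bn^{\bn}$. For all $\Psi$ in a dense $G_\delta$ subset of $\cC$, we have $\bz\Psi=Q$ and $W_\Psi$ is a maximal subgroup of $W$.
\item A maximal closed subroot system has finite rank if and only if it has finite index. Every closed subroot system of finite rank and infinite index is an intersection of members of $\cM$.
\item For every non-empty open $\mathcal O\subseteq\cC$, both $W$-conjugacy and equality of type are universal countable Borel equivalence relations on $\cM\cap\mathcal O$. In particular $2^{\aleph_0}$ types occur in $\cM\cap\mathcal O$.
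\end{enumerate}
\end{thm}
\begin{proof}
The systems $\Psi_x$ of Proposition \ref{construction} have infinite rank, so they belong to $\cM$. Let $\Psi\in\cC$ have finite rank, and take its base for $\Sigma^*$. Then $\Psi\subsetneq\Psi_x$, so $\Psi$ is not maximal closed. By Lemma \ref{descent}(3), $\Psi$ and $\Psi_x$ have the same positive roots of height at most $N$. As $N$ is arbitrary, (2) follows.

Next let $\mathcal O\subseteq\cC$ be open and $\Psi\in\mathcal O$. Choose $N$ so that $\mathcal O$ contains every member of $\cC$ with the same positive roots of height at most $N$ as $\Psi$. Let $\Sigma^*$ consist of the elements of height at most $N$ in the base of $\Psi$. It is a finite $\pi$-system of infinite index. By Proposition \ref{pi} and Lemma \ref{descent}(3), $\mathcal O$ contains the finite rank system $W_{\Sigma^*}\Sigma^*$ and all the systems $\Psi_x$. By Proposition \ref{construction}, the map $x\mapsto\Psi_x$ reduces the orbit relation of $F$ on $\Omega$ both to conjugacy and to equality of type. Together with Section \ref{borel} this proves (3), once we know that $\cM$ is Borel. It also shows that $\cC$ has no isolated point, and that $\cM$ and $\cC\setminus\cM$ are both dense.

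The closed subroot systems form a closed subset of $\{0,1\}^\Phi$. Those of finite index form an open subset of it, since each has a finite base and any subroot system containing that base has finite index. So $\cC$ is compact. It is not empty, as $\emptyset\in\cC$. Hence it is a Cantor space.

For $\beta\in\Phi$, consider the set of $\Psi\in\cC$ such that either $\beta\in\Psi$, or the smallest closed subroot system containing $\Psi\cup\{\beta\}$ contains $\Pi$. This set is open, since each alternative is witnessed by finitely many elements of $\Psi$. The intersection of these sets is $\cM$. So $\cM$ is a $G_\delta$ set, and hence a zero-dimensional Polish space. Since $\cM$ and its complement are dense in $\cC$, compact subsets of $\cM$ have empty interior in $\cM$. By the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{Ke}, $\cM$ is homeomorphic to $\bn^{\bn}$.

In the same way, the condition $\bz\Psi=Q$ is open. So is, for each $w\in W$, the condition that $w\in W_\Psi$ or $\langle W_\Psi,w\rangle=W$. All of these hold for $\Psi_x$ when $x$ is the indicator function of $\{1\}$. So they hold on a dense $G_\delta$ set, and (1) is proved.
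\end{proof}

\begin{rem}
The theorem does not list the maximal closed subroot systems of finite index, and there can be many of them. Let all off-diagonal entries of $A$ be $-2$. Then the inner product of two real roots is even, so no sum of two real roots has norm $2$, and every subroot system is closed. The Cayley graph of $W$ is a tree, and the half-spaces are its half-trees. By Lemma \ref{sign}, every finite subtree containing $1$ is of the form $D(\Sigma)$ for a base $\Sigma$. Whenever the number of its vertices is prime, $W_\Sigma\Sigma$ is maximal closed.
\end{rem}

\section{The dichotomy and regular subalgebras}\label{secfinal}

\subsection{}
Putting the two cases together, we obtain the exact range in which the theorems of \cite{BdS} and \cite{RV} have an analogue.

\begin{thm}\label{final}
For an indecomposable generalized Cartan matrix $A$, the following are equivalent:
\begin{enumerate}
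\item $A$ is of finite type, of affine type or of size two;
\item every maximal closed subroot system is of the form $\Phi\cap L$, with $L\subseteq Q$ of prime index;
\item every maximal closed subroot system has finite rank;
\item there are fewer than $2^{\aleph_0}$ types of maximal closed subroot systems;
\item equality of type of maximal closed subroot systems is smooth;
\item $W$-conjugacy of maximal closed subroot systems is smooth.
\end{enumerate}
If these conditions fail, then the relations in (5) and (6) are universal countable Borel equivalence relations.
\end{thm}
\begin{proof}
If $A$ is tame, then Theorem \ref{tame} gives (2). The group $W$ is then finitely generated and virtually abelian, so all its subgroups are finitely generated. This gives (3) and shows that there are only countably many subroot systems, whence (4), (5) and (6). If $A$ is wild, then each of (2)--(6) fails by Theorem \ref{wild}, which also gives the last assertion.
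\end{proof}

\subsection{}
Following \cite{RV}, the \emph{regular subalgebra} $\lie g(\Psi)$ of a closed subroot system $\Psi$ is the subalgebra generated by the spaces $\lie g_\alpha$, $\alpha\in\Psi$. Call it maximal if it is maximal among the regular subalgebras different from $\lie g(\Phi)=[\lie g,\lie g]$.

\begin{cor}
Let $A$ be indecomposable and symmetrizable. If $A$ is tame, then $\lie g$ has countably many maximal regular subalgebras, and they are finitely generated. If $A$ is wild, then $\lie g$ has $2^{\aleph_0}$ maximal regular subalgebras which are not finitely generated and whose real root systems have pairwise different types.
\end{cor}
\begin{proof}
By \cite{HKV}, the set of real roots of $\lie g(\Psi)$ is $\Psi$. So $\Psi\mapsto\lie g(\Psi)$ is an isomorphism of ordered sets. The algebra $\lie g(\Psi)$ is generated by the $\lie g_{\pm\sigma}$ with $\sigma$ in the base $\Sigma$ of $\Psi$. If $\Sigma$ is infinite, then $\lie g(\Psi)$ is the directed union of the proper subalgebras $\lie g(W_{\Sigma'}\Sigma')$ with $\Sigma'\subseteq\Sigma$ finite. So $\lie g(\Psi)$ is finitely generated exactly when $\Psi$ has finite rank. Now apply Theorems \ref{wild} and \ref{final}.
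\end{proof}

\end{document}
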